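\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thr}{Theorem}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak l}
\newcommand{\HH}{\mathcal H}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{From Poincar\'e and Ziglin to all tensor invariants: homogeneous potentials and the planar $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamiltonian flow $X=P\dd H$ with a homogeneous potential of degree $k$ preserves the bivector $P'=X\wedge Y$, where $Y$ generates the scaling. We prove that, if one Darboux point is non-resonant, then every meromorphic tensor invariant of every valence is built from $H$, $X$, $P$ and $P'$. This holds in any dimension for $k\geq3$, for $k\leq-4$ and for exponential potentials. Analogous results hold for $k=-3,-1,2$ under further explicit conditions. As applications we list all polynomial invariant Poisson bivectors for almost all polynomial potentials of degree $k\geq3$, and all rational tensor invariants of the planar $N$-body problem for almost all masses.
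\end{abstract}

\section{Introduction}

In 1899 Poincar\'e used the homogeneity of the Newtonian potential to construct an integral invariant of the three-body problem, and asked whether this problem has invariants beyond the known ones \cite{poi}. In 1995 Kozlov proved that the restricted problem has none \cite{koz95}. Resonance conditions necessary for the existence of a tensor invariant were found in \cite{koz92} and extended in \cite{zhao}. Much more is known about scalar invariants. Ziglin's method \cite{zig} and its Galois version give obstructions to first integrals for homogeneous potentials \cite{yos,mr} and for the planar three-body and $N$-body problems \cite{tsy,mpc}.

Recently Tsiganov \cite{ts25,ts26} showed that a system with a homogeneous potential of degree $k\neq\pm2$ preserves the Poisson bivectors
\begin{equation}\label{ts}
P'=X\wedge Y\qquad\mbox{and}\qquad \hat P=\Bigl(1-\frac k2\Bigr)HP+P'\,,
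\end{equation}
the second being non-degenerate at $H\neq0$. He found similar bivectors for exponential potentials. The invariants on the locus $H=0$, at the fixed points, and for $k=\pm2$ are listed in \cite{ts26} as open questions.

In this paper we pass from constructing invariants to determining all of them. Theorem \ref{main} does so for both families of potentials, including $k=2$. Theorem \ref{poisson} answers the questions about $H=0$ and the fixed point for non-resonant polynomial potentials. Theorem \ref{nbody} answers Poincar\'e's question for the planar $N$-body problem with almost all masses.

The first variational equation is not enough for this purpose, since every linear system has the dilation as a tensor invariant. We use higher variational equations, as in \cite{mrs,cas}. The closest earlier method is that of Casale and Weil \cite{cw}. For three-dimensional flows they show that a non-solvable first Galois group and a large higher one make the Malgrange pseudogroup maximal. Proposition \ref{dense} replaces their use of Cartan's classification by an argument valid in any dimension, and Proposition \ref{levi} follows their reduction to an inhomogeneous linear equation. Higher variational equations for $k=-1$ and $k=\pm2$ were used to study integrability in \cite{com,dm}.

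\subsection{Example: standard tensor invariants}

Let $H=\frac12|p|^2+V(q)$ with $n\geq2$ degrees of freedom, and put $m=n-1$. We treat two families at once by writing
\begin{equation}\label{ham}
H=\frac{p_r^2}{2}+\frac{K(u,w)}{\varphi^2}+z\,U(u)\,,\qquad
\omega=\dd p_r\wedge\dd r+\sum_{i=1}^m\dd w_i\wedge\dd u_i\,.
\end{equation}
\begin{itemize}
\item For a homogeneous potential of integer degree $k\neq0,1,-2$, we use polar coordinates, and $\varphi=r$, $z=r^k$, $\epsilon=1/k$.
\item For an exponential potential $V=e^rU(u)$, we use Cartesian coordinates, and $\varphi=1$, $z=e^r$, $\epsilon=0$. In this case we put $k=1$ in all formulae. Up to a linear change of variables this is the family of \cite[Section 6]{ts26}.
\end{itemize}
Here $K$ is the kinetic energy of the unit sphere or of flat space. In fact $K$ may come from any analytic metric, which we shall need in Section \ref{sec-nb}. All variables are complex.

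Let $P=\omega^{-1}$, $X=P\dd H$, $\nu=\epsilon+\frac12\neq0$ and
\[
Y=\varphi\frac{\pd}{\pd r}+\frac k2\,p_r\frac{\pd}{\pd p_r}+k\nu\sum_{i=1}^m w_i\frac{\pd}{\pd w_i}\,,\qquad \alpha=\iota_Y\omega\,.
\]
Then
\[
Y(H)=\alpha(X)=kH\,,\qquad \dd\alpha=\Lie_Y\omega=k\nu\,\omega\,,\qquad [Y,X]=k(1-\nu)X\,.
\]
A tensor field $T$ is an invariant if $\Lie_XT=0$. Since $P$ is a non-degenerate invariant, we raise all indices by $P$ and consider only contravariant tensors.

\begin{defi}\label{std}
An invariant is standard if it is a finite sum of terms $fS$, where $\dd f\wedge\dd H=0$ and $S$ is a tensor product of copies of $X$, $P$ and $P'=X\wedge Y$ with its indices permuted. For $k=2$, when $[Y,X]=0$, we also allow the factor $Y$.
\end{defi}

At $H\neq0$ the tangent space is the sum of the symplectic plane $\langle X,Y\rangle$ and its skew-orthogonal complement $\xi$. The Poisson bivector of $\xi$ is $P-P'/(kH)$.

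\section{Non-resonant Darboux points}

A Darboux point is a critical point of $U$ at which $U$ is analytic and non-zero. We place it at $u=0$ and rescale the momenta so that $U(0)=1/k$. Let $\eta_1,\dots,\eta_m$ be the eigenvalues of the Hessian of $U$ there, and put
\[
\delta_i=\sqrt{\nu^2+2\eta_i/k}\,.
\]
For a homogeneous potential, $\lambda_i=1+\eta_i$ are the usual eigenvalues of $V''(c)$ at $V'(c)=c$, and $(2k\delta_i)^2=(k-2)^2+8k\lambda_i$.

\begin{defi}
The Darboux point is non-resonant if
\begin{equation}\label{nr}
60k\,(l_1\delta_1+\dots+l_m\delta_m)\notin\mathbb Z\qquad\mbox{for all } l\in\mathbb Z^m,\quad 0<\textstyle\sum|l_i|\leq3\,.
\end{equation}
\end{defi}
This is a finite-order version of Yoshida's condition \cite{yos}. It implies that the $\eta_i$ are distinct and non-zero. So we can choose normal coordinates $u$ in which the Hessian is diagonal. We denote by $\varkappa_{ij}$ the sectional curvature of the plane $(u_i,u_j)$ at $u=0$.

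The Darboux point gives a connected phase curve $\Gamma$ on the level $H=1/k$:
\[
u=w=0\,,\quad p_r=\psi\,,\quad \psi^2=\frac2k(1-z)\,,\qquad \dot z=\frac{kz\psi}{\varphi}\,,\quad\dot\psi=-\frac z\varphi\,.
\]
We call a tensor field meromorphic if it is meromorphic in a connected neighbourhood of $\Gamma$. Poles along $\Gamma$ are allowed, and rational tensor fields are included.

\begin{thr}\label{main}
Let the system (\ref{ham}) have a non-resonant Darboux point, and let one of the following conditions hold:
\begin{itemize}
\item[(a)] $k\geq3$, or $k\leq-4$, or the potential is exponential;
\item[(b)] $k=-1$ and, for all $i\neq j$,
\begin{equation}\label{ineq}
\frac{\eta_i^2+\eta_i\eta_j+\eta_j^2}{(\eta_i-\eta_j)^2}+3(\eta_i+\eta_j)+2\varkappa_{ij}\neq0\,;
\end{equation}
\item[(c)] $k=-3$ and $\pd_i^2\pd_jU(0)\neq0$ for all $i,j$;
\item[(d)] $k=2$, $\pd_i^2\pd_jU(0)\neq0$ for all $i,j$, and $1,\delta_1,\dots,\delta_m$ are linearly independent over $\mathbb Q$.
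\end{itemize}
Then every meromorphic tensor invariant is standard.
\end{thr}
The proof occupies the next two sections.

\section{Holonomy of the two-term complete system}\label{sec-hol}

This section uses neither (\ref{nr}) nor the special choice of $u$. Fix a point $y_0$ of $\Gamma^\circ=\Gamma\setminus\{\psi=0\}$ and the transversal $\Sigma=\{H=1/k,\ r=r(y_0)\}$, with canonical coordinates $x=(u,w)$. On the level $H=1/k$ we take $r$ as the independent variable and put $\dd t=\dd r/\psi$. Then $x(t)$ satisfies Hamilton's equations with
\begin{equation}\label{red}
\HH=\psi(\psi-p_r)=R+\frac{R^2}{2\psi^2}+O(R^3)\,,\qquad R=\frac{K}{\varphi^2}+z\Bigl(U-\frac1k\Bigr)\,.
\end{equation}
Continuing the solutions along a loop $\gamma\subset\Gamma^\circ$ we get a symplectic germ $g_\gamma$ of $(\Sigma,0)$, the holonomy of $\gamma$.

Let $G_s$ be the Zariski closure of the group of $(s-1)$-jets of all $g_\gamma$. Its Lie algebra $\fg_s$ consists of Hamiltonians with terms of degrees $2,\dots,s$, taken modulo higher degrees. The maps $\fg_{s+1}\to\fg_s$ are onto, and their inverse limit $\fg$ is a Lie algebra of formal power series. The lowest homogeneous parts of the elements of $\fg$ span a graded Lie algebra of polynomials
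\[
\ga=\ga_2\oplus\ga_3\oplus\cdots\,,\qquad \ga_2=\fg_2\,.
\]
The filtration of $\fg_s$ by degree has quotients $\ga_2,\dots,\ga_s$. So every composition factor of the adjoint module $\fg_s$ occurs in $\ga_2\oplus\dots\oplus\ga_s$.

We extend $x$ to a neighbourhood of $y_0$ as solutions of the complete system $X(f)=Y(f)=0$, and put
\[
Z_F=P\,\dd\bigl((kH)^\nu F(x)\bigr)\,.
\]
This field commutes with $X$ and $Y$, and acts on $x$ as the Hamiltonian field of $F$. Conversely, let a vector field $Z$ preserve $\omega$, $H$ and $Y$. Then $\Lie_Z\alpha=0$, so $Z$ has the Hamiltonian $\alpha(Z)/(k\nu)$. This function is annihilated by $X$ and has $Y$-weight $k\nu$. Hence $Z=Z_F$ for some $F$.

\begin{prop}\label{dense}
Suppose that the elements of $\fg$ depend only on the coordinates $x_1,\dots,x_j$, and that $\{\ga,\ga\}$ contains monomials whose exponents form a Zariski dense subset of $\mathbb C^j$. Then $\Lie_{Z_F}T=0$ for every meromorphic invariant $T$ and every analytic function $F(x_1,\dots,x_j)$.
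\end{prop}
To prove this, continue the flow of $X$ along $\gamma$ for the time $\oint_\gamma\dd t$. We obtain a germ $\hat g_\gamma$ at $y_0$ in the full phase space. It preserves $\omega$, $H$ and $T$, adds a constant multiple of $X$ to $Y$, and acts on $x$ as $g_\gamma$. Let $\hat\fg$ be the Lie algebra of formal vector fields obtained from the jets of $\hat g_\gamma$ as above. The projection $\hat\fg\to\fg$ is onto, being a limit of surjections of finite-dimensional spaces.

Write $T=T_0/f$ with $T_0$ and $f$ holomorphic. The identity $f\,g^*T_0=(g^*f)\,T_0$, truncated at any order, is an algebraic condition on a jet of $g$. It therefore holds on the Zariski closures, and $\Lie_ZT=0$ for all $Z\in\hat\fg$. In the same way $Z$ preserves $\omega$ and $H$, and $[Z,Y]\in\mathbb CX$. The commutator of two such fields also preserves $Y$, so it has the form $Z_F$. Hence
\[
\Lie_{Z_F}T=0\qquad\mbox{for all}\quad F\in\{\fg,\fg\}\,.
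\]

Expand a component of $f^2\Lie_{Z_F}T$ in powers of the phase space coordinates other than $x_1,\dots,x_j$. Each coefficient equals $\mathcal DF$, where $\mathcal D$ is a linear differential operator in $x_1,\dots,x_j$ with power series coefficients. Suppose $\mathcal D\neq0$, and let $\mathcal D_0$ be its lowest homogeneous part for the grading $\deg x=1$, $\deg\pd=-1$. Then $\mathcal D_0$ annihilates $\{\ga,\ga\}$. On monomials it acts by a finite sum
\[
\mathcal D_0\,x^a=\sum_b \pi_b(a)\,x^{a+b}
\]
with polynomials $\pi_b$. These vanish on a Zariski dense set, so $\mathcal D_0=0$, a contradiction.\eop

We also need a consequence of the first fundamental theorem for the symplectic group \cite{weyl}. Let $E$ be a symplectic space. The tensors fixed by $Sp(E)$ are spanned by permuted products of copies of the Poisson bivector of $E$. The tensors fixed by the stabiliser of a vector $e\neq0$ are spanned by permuted products of copies of this bivector and $e$. Indeed, such a tensor defines an equivariant regular map on $E\setminus\{0\}$. This map extends to a polynomial map on $E$, to which the fundamental theorem applies.

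\begin{prop}\label{point}
If the hypothesis of Proposition \ref{dense} holds with all $2m$ coordinates $x$, then every meromorphic invariant is standard.
\end{prop}
Take a point $y$ near $y_0$ at which $T$ is regular. If $F$ is a quadratic form in $x-x(y)$, then $Z_F$ vanishes at $y$. The linear parts of these fields annihilate $\langle X,Y\rangle$ and fill $\mathfrak{sp}(\xi)$. So $T(y)$ is fixed by $Sp(\xi)$.

For $F=1$ we have $Z_F=k\nu(kH)^{\nu-1}X$. If $k\neq2$, then $\nu\neq1$, and the equations $\Lie_{Z_F}T=\Lie_XT=0$ show that the endomorphism $X\otimes\dd H$ annihilates $T(y)$. It generates the stabiliser of $X$ in $Sp\langle X,Y\rangle$.

Thus $T(y)$ is a linear combination of permuted products of $X$, $P'$ and $P-P'/(kH)$, and also of $Y$ if $k=2$. Among the products $S$ of Definition \ref{std} choose a basis $S_a$ of their span over the meromorphic functions. By analytic continuation $T=\sum f_aS_a$ with meromorphic $f_a$, and $X(f_a)=0$ because the $f_a$ are unique. The same result, applied to the invariant $P\dd f_a$, shows that this field lies in $\langle X,Y\rangle$. It preserves $H$, so it is proportional to $X$. Hence $\dd f_a\wedge\dd H=0$.\eop

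\section{Variational equations}

For $d\in\mathbb N^m$ let $S_d$ be the space of polynomials of degree $d_i$ in each pair $(u_i,w_i)$. Put $|d|=\sum d_i$, and let $e_i$ be the basis vectors of $\mathbb Z^m$. The spaces $S_d$ are pairwise non-isomorphic irreducible modules over
\[
L=SL(2)^m\,,\qquad \gl=\operatorname{Lie}L=S_{2e_1}\oplus\dots\oplus S_{2e_m}\,.
\]
Taking the bracket of $u^d$ and $w^{d'}$ we see that
\begin{equation}\label{rule}
\{S_d,S_{d'}\}\supset S_{d+d'-2e_i}\qquad\mbox{whenever}\quad d_id_i'>0\,.
\end{equation}
The quadratic part of (\ref{red}) is $\HH_2=\sum R_i$, where $R_i=\frac12(\varphi^{-2}w_i^2+\eta_izu_i^2)$. Until Subsection \ref{sec-two} we assume (\ref{nr}) and $k\neq2$.

\begin{prop}\label{lin}
The group $G_2$ equals $L$.
\end{prop}
With $\theta=z\,\dd/\dd z$, the linear equations take the hypergeometric form
\[
\theta(\theta+\epsilon)u_i=z\Bigl(\theta^2+\nu\theta-\frac{\eta_i}{2k}\Bigr)u_i\,.
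\]
The exponent differences at $z=0,1,\infty$ are $\epsilon,\frac12,\delta_i$. By Kimura's theorem \cite{kim}, the identity component of the Zariski closure of the monodromy group can be solvable only in three cases: a signed sum of the differences is an odd integer; two of them are halves of odd integers; or all three are rational with denominators at most $5$. Condition (\ref{nr}) excludes these cases. So each projective monodromy group is dense in $PGL(2)$.

For $i\neq j$ the closure in $PGL(2)^2$ is either the whole group or the graph of an inner automorphism. In the second case the monodromy at infinity gives $\delta_i\pm\delta_j\in\mathbb Z$, contrary to (\ref{nr}). A subgroup of a product of perfect groups that maps onto each pair of factors is the whole product \cite{rib}. So the joint monodromy is dense in $PGL(2)^m$, and so is its commutator subgroup.

Finally, $\Gamma^\circ$ is an abelian covering of $\mathbb C\setminus\{0,1\}$, so all commutators lift to loops in $\Gamma^\circ$. Hence $G_2\subset L$ maps onto $PGL(2)^m$, and $G_2=L$.\eop

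It follows that $\ga$ is a sum of some of the spaces $S_d$.

\subsection{The homological equation}

Let $\HH_d$ be the component of (\ref{red}) in $S_d$, and let $c$ be the coefficient of $u^d$ in $U$. In normal coordinates $K$ has no cubic terms, and its quartic terms are given by the curvature. So $\HH_d=czu^d$ for $|d|=3$, while for $d=2e_i+2e_j$
\[
\HH_d=czu^d+\frac{\varkappa_{ij}}{6\varphi^2}(u_iw_j-u_jw_i)^2+\frac{\beta R_iR_j}{\psi^2}\,.
\]
Here $\beta=1$ if $i\neq j$. If $i=j$, then $\beta=\frac12$ and the curvature term is absent.

Let $\gc$ be the sum of the spaces $S_d$ with $|d|=3$ and $\HH_d\neq0$. We call $d$ primitive if $S_d\subset\gc$, or if $d=2e_i+2e_j$ and $S_d\not\subset\{\gc,\gc\}$. Put
\[
D_+=\sum w_i\frac{\pd}{\pd u_i}\,,\qquad D_-=\sum\eta_iu_i\frac{\pd}{\pd w_i}\,.
\]

\begin{prop}\label{levi}
If $d$ is primitive and $S_d\not\subset\ga$, then the equation
\begin{equation}\label{hom}
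D\Phi\equiv\pd_t\Phi+\varphi^{-2}D_+\Phi-zD_-\Phi=\HH_d
\end{equation}
has exactly one single-valued holomorphic solution $\Phi:\Gamma^\circ\to S_d$.
\end{prop}
Modulo terms of degree five, $\HH$ takes values in the Lie algebra $\gl\oplus\gc\oplus S^4$, where $S^4$ denotes all quartic forms. So $G_4$ lies in the corresponding group. Since $d$ is primitive, the projection of this algebra onto $\gl\ltimes S_d$ is a homomorphism. It gives a homomorphism $G_4\to L\ltimes S_d$, under which the holonomy becomes the affine monodromy of (\ref{hom}).

The image of $G_4$ meets $S_d$ in a submodule. This submodule is zero, since otherwise $S_d$ would be a composition factor of $\fg_4$ and would occur in $\ga$. So the image is isomorphic to $L$. By complete reducibility it fixes a point of the affine space $S_d$, which gives $\Phi$. The difference of two such solutions is an $L$-invariant vector in $S_d$, so it vanishes.\eop

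\begin{prop}\label{nosol}
We have $S_d\subset\ga$ for all primitive $d$ in the cases (a) and (b), and for all primitive $d$ with $|d|=3$ in the case (c).
\end{prop}
Suppose not, and take $\Phi$ from Proposition \ref{levi}. We study it at $z=\infty$, $z=1$ and $z=0$. Substitute
\[
w=\varphi\psi\,v\,,\qquad \Phi=\varphi\psi\,W(u,v)\,,\qquad \chi=\epsilon-\frac{z}{2(1-z)}\,.
\]
Then (\ref{hom}) becomes
\begin{equation}\label{fuchs}
z\frac{\pd W}{\pd z}+\chi W+\sum_i\left(\frac{v_i}{k}\frac{\pd W}{\pd u_i}-\Bigl(\frac{\eta_iz\,u_i}{2(1-z)}+\chi v_i\Bigr)\frac{\pd W}{\pd v_i}\right)=\frac{\HH_d}{k\psi^2}\,.
\end{equation}
The right-hand side is a polynomial in $u$, $v$ and $z/(1-z)$. By uniqueness, $W$ is invariant under the deck transformations of $\Gamma^\circ$, so it is a single-valued function of $z$. The points $0$ and $\infty$ are Fuchsian, so $W$ is meromorphic there. A subscript $b$ will denote the part of degree $b$ in $w$ or $v$. Thus the coefficients of $\Phi_b$ are those of $W_b$ multiplied by $(\varphi\psi)^{1-b}$.

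\medskip\noindent\textit{The point $z=\infty$.} Here $\chi=\nu$, and the linear system for $(u_i,v_i)$ has the exponents $\frac12(-\nu\pm\delta_i)$. A pole of $W$ of order $h\geq1$ therefore requires
\[
2h=(|d|-2)\nu+\sum\pm\delta_i\,,
\]
where the sum contains $d_i$ terms with the index $i$. For $|d|=3$ this contradicts (\ref{nr}). For $d=2e_i+2e_j$ it reads $h=\nu+l\cdot\delta$ with $\sum|l_i|\leq2$. This contradicts (\ref{nr}) if $l\neq0$, and $\nu\notin\mathbb Z$ if $l=0$. So $W$ is holomorphic at infinity.

\medskip\noindent\textit{The point $z=1$.} For $|d|=3$ put $\Psi=\Phi$. For $d=2e_i+2e_j$ put
\[
\Psi=\Phi-\beta Q/\psi\,,\qquad Q=\varphi z^{-1}R_iR_j\,.
\]
Since $\{Q,\HH_2\}=0$, we have $D(Q/\psi)=\pd_rQ+R_iR_j/\psi^2$. So in both cases $D\Psi$ is holomorphic on all of $\Gamma$, and hence so is $\Psi$.

\medskip\noindent\textit{The point $z=0$.} Here the matrix of (\ref{fuchs}) is triangular, with eigenvalues $\epsilon(1-b)$, $0\leq b\leq|d|$. A pole of order $h$ requires $h=\epsilon(1-b)$. This is impossible in the case (a), and also in the case (c) with $|d|=3$.

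\medskip\noindent\textit{The cases (a) and (c).} We have shown that $W$ is holomorphic on the Riemann sphere except possibly at $z=1$.

Let $d=2e_i+2e_j$. The coefficient of $w^d$ in $\Phi$ is $\beta/(4\varphi^3z\psi)+O(1)$ at $\psi=0$. So the coefficient of $v^d$ in $W$ is $\beta\psi^2/(4z)+O(\psi^3)$. It is holomorphic on the whole sphere and has a simple zero at $z=1$, which is impossible.

Let $|d|=3$. Then $W_b=O(\psi^{b-1})$ at $z=1$, where $\psi^2$ is a local coordinate. So $W$ is constant, and $\Phi_2=\Phi_3=0$. By the representation theory of $\mathfrak{sl}(2)$, the operator $D_+$ is injective on polynomials whose degree in $u$ exceeds their degree in $w$, and $D_-$ is injective in the opposite case. The parts of (\ref{hom}) of degrees two and one in $w$ give $\Phi_1=0$ and then $\Phi_0=0$. This contradicts $\HH_d\neq0$.

\medskip\noindent\textit{The case (b).} Now $\psi$ is a global coordinate on $\Gamma$, with $z=1/\varphi=1+\psi^2/2$ and $\dot\psi=-z^2$. For $d=2e_i+2e_j$ the equation for $\Psi$ is
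\begin{align}\label{newt}
-\pd_\psi\Psi+D_+\Psi-\frac{D_-\Psi}{z}={}&\frac{cu^d}{z}+\frac{\varkappa_{ij}}6(u_iw_j-u_jw_i)^2\\
&+\frac\beta4\bigl(\eta_iu_i^2w_j^2+\eta_ju_j^2w_i^2\bigr)+\frac\beta2\,z\,w^d\,.\nonumber
\end{align}
For $|d|=3$ only the first term remains on the right. Since $D_-$ is nilpotent and the right-hand side has at most simple poles, $\Psi$ has no poles at the two zeros of $z$. So $\Psi$ is a polynomial in $\psi$.

Since $W$ is a function of $z$ bounded at infinity, $\Psi_b$ has degree at most $b-1$ in $\psi$ and the parity of $b-1$. By (\ref{newt}), $D_-\Psi_3$ and $D_-\Psi_4$ are divisible by $z$, and by injectivity so are $\Psi_3$ and $\Psi_4$. Therefore
\[
\Psi=A_1+\psi A_2+zA_3+\psi zA_4
\]
with constant $A_b$ of degree $b$ in $w$. The parts of (\ref{newt}) of degrees one and three give
\[
D_-A_2=0\,,\qquad A_3=D_+A_2-D_-A_4\,.
\]
If $|d|=3$, then $A_4=0$, so $A_2=A_3=0$. The part of degree two gives $A_1=0$, a contradiction.

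If $d=2e_i+2e_j$, the part of degree four is $-(z+\psi^2)A_4+zD_+A_3=\frac\beta2zw^d$. Hence $A_4=0$ and $D_+^2A_2=\frac\beta2w^d$. For $i=j$ the equation $D_-A_2=0$ forces $A_2=0$, a contradiction. For $i\neq j$ its solutions form a line, and we find
\[
A_2=\frac{(\eta_iu_iw_j-\eta_ju_jw_i)^2}{4(\eta_i-\eta_j)^2}\,,\qquad
D_-A_3=\frac{\eta_i^2u_i^2w_j^2-\eta_j^2u_j^2w_i^2}{2(\eta_i-\eta_j)}\,.
\]
The part of degree two has the left-hand side $-A_2+D_+A_1-D_-A_3$. Apply to it the linear functional equal to $1$ on $u_i^2w_j^2$ and $u_j^2w_i^2$, and to $-\frac12$ on $u_iu_jw_iw_j$. This functional annihilates $D_+A_1$, and we obtain
\[
-\frac{\eta_i^2+\eta_i\eta_j+\eta_j^2}{4(\eta_i-\eta_j)^2}-\frac{\eta_i+\eta_j}{2}=\frac{\varkappa_{ij}}2+\frac{\eta_i+\eta_j}4\,.
\]
This contradicts (\ref{ineq}).\eop

We can now prove Theorem \ref{main} in the cases (a), (b) and (c). By Proposition \ref{nosol} we have $\gc\subset\ga$. Each $d=2e_i+2e_j$ is primitive or satisfies $S_d\subset\{\gc,\gc\}$. In the case (c) the second alternative always holds, by (\ref{rule}). Thus
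\begin{equation}\label{quart}
S_{2e_i+2e_j}\subset\ga\qquad\mbox{for all } i,j\,.
\end{equation}
By (\ref{rule}), $\ga$ then contains $S_d=\{\gl,S_d\}$ for every non-zero $d$ with even entries. The exponents of these monomials are Zariski dense, and Proposition \ref{point} applies.

\subsection{Potentials of degree two}\label{sec-two}

In the case (d) the curve $\Gamma$ is $r=\sin t$, $\psi=\cos t$, with $r\neq0$. The linear equations have the solutions
\[
ru_i=a_ie^{\mathrm i\delta_it}+b_ie^{-\mathrm i\delta_it}\,.
\]
The constants $a_i,b_i$ are linear coordinates on $\Sigma$, canonical up to constant factors. The linear holonomy is generated by $t\mapsto t+2\pi$. By rational independence its closure is the whole diagonal torus. So $\ga$ is a sum of weight spaces of this torus.

A small loop around $t=0$ has trivial linear holonomy, so the logarithm of its holonomy lies in $\fg$. If $U_3$ is the cubic part of $U$, the cubic term of this logarithm is, up to sign,
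\[
\oint r^2U_3(u)\,\dd t=\oint\frac{U_3(ru)}{\sin t}\,\dd t=2\pi\mathrm i\,U_3(a+b)\,.
\]
Taking weight components we find that $\ga$ contains $a_i^3$, $b_i^3$ and $b_1a_j^2$ for $j>1$. It also contains $a_i^2b_i^2$, which is proportional to $\{a_i^3,b_i^3\}$.

Consider a monomial whose degree in $a_i$ exceeds its degree in $b_i$. The bracket with $a_i^2b_i^2$ multiplies it by $a_ib_i$, up to a non-zero constant. This bracket followed by the bracket with $a_i^3$ multiplies it by $a_i^3$. Starting from $a_1^3$ we get $a_1^{3m}$, and the brackets with $b_1a_j^2$ then give $a_1^{2m+1}a_2^2\cdots a_m^2$. We may multiply this by arbitrary powers of all $a_ib_i$ and $a_i^3$. The resulting exponents are Zariski dense, and Proposition \ref{point} applies in the coordinates $a,b$. Theorem \ref{main} is proved.\eop

\section{Invariant Poisson bivectors}

\begin{thr}\label{poisson}
Let $V$ be a homogeneous polynomial of degree $k\geq3$ with a non-resonant Darboux point.
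\begin{enumerate}
\item Every formal tensor invariant at the fixed point $q=p=0$ is a series of polynomial standard invariants. The formal invariant bivectors are $A(H)P+B(H)P'$, where $A$ and $B$ are power series.
\item The polynomial invariant Poisson bivectors are exactly $B(H)P'$ with $B$ a polynomial, and the constant multiples of
\[
P_j=\Bigl(1+\frac k2-jk\Bigr)H^jP+jH^{j-1}P'\,,\qquad j=0,1,2,\dots
\]
\item Among them, only the multiples of $P$ are compatible with $P$, and only these can be non-degenerate at a point with $H=0$.
\end{enumerate}
\end{thr}
The bivector $\hat P$ (\ref{ts}) is $P_1$. So its degeneration at $H=0$ cannot be avoided by any other non-canonical polynomial choice.

For the proof, split a formal invariant into $Y$-homogeneous parts. They are polynomial because all weights are positive, and invariant because $[Y,X]$ is a constant multiple of $X$. By Theorem \ref{main} they are standard.

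A homogeneous bivector among them equals $AP+BP'$, where $A$ and $B$ are rational, $Y$-homogeneous and functionally dependent on $H$. The polynomial $H$ is irreducible, being a quadric of rank $n+1\geq3$ over $\mathbb C(q)$. So $A$ and $B$ are multiples of integer powers of $H$. The hypersurface $H=0$ contains points with $p\wedge q\neq0$. There $P'$ has rank two and is independent of $P$, so these powers are non-negative. This proves the first statement.

As found in \cite[Section 5]{ts26}, the Jacobi identity for $AP+BP'$ is
\begin{equation}\label{ode}
kB\,(\nu A-HA')=AA'\,,\qquad A'=\dd A/\dd H\,.
\end{equation}
Indeed, if $A(A+kHB)\not\equiv0$, the inverse form is
\[
\frac{\omega}{A}-\frac{B\,\dd H\wedge\alpha}{A(A+kHB)}\,,
\]
and it is closed exactly when (\ref{ode}) holds. If $A\equiv0$, the bivector is Poisson. If $A=-kHB\not\equiv0$, then (\ref{ode}) fails, and the image $\xi$ of the bivector is not involutive.

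Let $A\neq0$ and $B$ be polynomials satisfying (\ref{ode}). Since $\frac12<\nu<1$, the polynomial $\nu A-HA'$ has the same degree as $A$ and the same order at $0$. At each non-zero root of $A$ its order is one less. So if $A$ has a non-zero root, then $\nu A-HA'$ has a root $h\neq0$ with $A(h)\neq0$. Then $A'(h)\neq0$, contrary to (\ref{ode}). Hence $A$ is a monomial, and (\ref{ode}) gives $P_j$.

Finally, the sum of $P$ and a bivector from the list belongs to the list only if this bivector is a multiple of $P$. All other bivectors in the list have rank at most two at $H=0$.\eop

\subsection{Example: almost all polynomial potentials}

For $n\geq2$ and $k\geq3$, Theorems \ref{main} and \ref{poisson} apply to all forms $V$ outside a countable union of proper algebraic subsets. In particular, they apply to almost all real forms.

Indeed, the pairs consisting of $V$ and a critical point of $V$ on the complex unit sphere form a vector bundle over the sphere. This is an irreducible variety of the same dimension as the space of forms. The potentials
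\[
V=\frac{q_n^k}{k}+\frac{q_n^{k-2}}2\sum_{i<n}\lambda_iq_i^2
\]
have a Darboux point with arbitrary $\lambda_i$. So the projection to the space of forms is dominant. Moreover, the equation $U(0)=0$ and each resonance define proper algebraic subsets, whose projections have smaller dimension.

\subsection{Example: H\'enon--Heiles and exponential potentials}

For the potentials
\[
V=q_1^M(c_1q_1^2+c_2q_2^2)\,,\qquad M\geq1\,,\quad c_1\neq0\,,
\]
which are among those considered in \cite{ts26}, the axis $q_2=0$ gives $2k\delta=\sqrt{M^2+16c_2/c_1}$. So all meromorphic invariants are standard whenever
\[
180\sqrt{M^2+16c_2/c_1}\notin\mathbb Z\,.
\]
For $M=1$ this includes the classical value $c_2/c_1=-3$. The integrable values $c_2/c_1=0,\frac3{16},\frac12,3$ give the square roots $1,2,3,7$.

For $V=e^{q_1}\cosh(aq_2)$ we have $2\delta=\sqrt{1+8a^2}$, and the same conclusion holds whenever $180\sqrt{1+8a^2}\notin\mathbb Z$.

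\section{The planar $N$-body problem}\label{sec-nb}

Consider $N\geq3$ bodies in the plane with positive masses $M_1,\dots,M_N$ and with the centre of mass at rest at the origin. Let $C$ be the angular momentum and $X_C=P\dd C$.

\begin{thr}\label{nbody}
For every $N\geq3$ and Lebesgue almost all masses, every tensor invariant rational in the coordinates, momenta and mutual distances is a finite sum of terms $fS$. Here $\dd f\wedge\dd H\wedge\dd C=0$, and $S$ is a permuted tensor product of copies of $X$, $X_C$, $P$ and $P'$.
\end{thr}

The unit sphere of the mass metric is a circle bundle over the shape space $\mathbb{CP}^{N-2}$. In this section $m=2N-4$, and $u$ are normal coordinates on the shape space, centred at a real central configuration. Let $\vartheta$ be the rotation angle. The Hamiltonian has the form (\ref{ham}) with $k=-1$, with the additional canonical pair $(\vartheta,C)$, and with
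\[
K=K_0\bigl(u,\,w-C\mathcal A(u)\bigr)+\tfrac12C^2\,,\qquad \mathcal A(0)=0\,.
\]
Here $K_0$ is the kinetic energy of the shape space and $\mathcal A$ is the connection form. At $C=0$ we obtain the system (\ref{ham}) with $K=K_0$, which we call the shape system.

\begin{prop}\label{cc}
If the shape system satisfies (\ref{nr}) and (\ref{ineq}) at some real central configuration, then the conclusion of Theorem \ref{nbody} holds for all meromorphic invariants.
\end{prop}
We apply Section \ref{sec-hol} to the curve $u=w=\vartheta=C=0$. The holonomy preserves $C$ and the submanifold $u=w=0$. So the elements of $\fg$ depend only on $(u,w,C)$ and have no terms linear in $(u,w)$.

The term $\frac12z^2C^2$ of $\HH_2$ does not contribute to the linear holonomy, because $z^2\dd t=-\dd\psi$ is exact. So $G_2=L$ by Proposition \ref{lin}. In each degree the modules $C^jS_d$ are pairwise non-isomorphic, so $\ga$ is a sum of some of them. Restriction to $C=0$ maps $\fg_4$ onto the corresponding algebra of the shape system. Comparing composition factors, we see that (\ref{quart}) holds for $\ga$.

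\medskip\noindent\textit{The monodromy depends on $C$.} For fixed $C$, the orbit $u=w=0$ satisfies $p_r^2=-2+2z-C^2z^2$. The linearised equations for $(u,w)$ are Hamiltonian, with time $z$ and Hamiltonian
\[
-\frac1{2p_r}\Bigl(|w-C\mathcal A_1u|^2+\frac1z\sum\eta_iu_i^2\Bigr)\,,
\]
where $\mathcal A_1u$ is the linear part of $\mathcal A$. Put $C=\mathrm ic$ with $c\geq0$. Then $p_r^2$ has one positive zero $z_c$ and, for $c>0$, one negative zero. Take a contour that encloses the segment $[0,z_c]$ but not the negative zero, and traverse it twice. The trace $\tau(c)$ of the monodromy along it is analytic on $[0,\infty)$.

At $c=0$ the exponents at infinity are $\frac14\pm\frac12\delta_i$. The numbers $\delta_i^2$ are real and $\delta_i\notin\frac12+\mathbb Z$, so
\[
\tau(0)=-2\sum\cos2\pi\delta_i<2m\,.
\]
For large $c$ substitute $z=\zeta/c$ and $w=c\tilde w$. The Hamiltonian with time $\zeta$ becomes
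\[
-\frac1{2p_r}\Bigl(|\tilde w-\mathrm i\mathcal A_1u|^2+\frac1{c\zeta}\sum\eta_iu_i^2\Bigr)\,,\qquad p_r^2=\zeta^2+\frac{2\zeta}c-2\,.
\]
As $c\to\infty$ this tends to a system with constant coefficients in the time $\int\dd\zeta/\sqrt{\zeta^2-2}$. The contour goes twice around one branch point, so this time has zero period, and $\tau(c)\to2m$. Hence the Taylor series of the trace at $C=0$ is not constant, say modulo $C^{j+1}$.

\medskip\noindent\textit{The algebra $\ga$ contains multiples of $C$.} Linearisation along $u=w=0$ gives a homomorphism
\[
G_{j+2}\to Sp(2m,\Lambda)\,,\qquad \Lambda=\mathbb C[C]/(C^{j+1})\,.
\]
Suppose that its image projects isomorphically onto $L$. Then $C\Lambda^{2m}$ has an invariant complement in $\Lambda^{2m}$. A basis of this complement is a $\Lambda$-basis in which all the matrices are constant. So the traces are constant, a contradiction.

The kernel of the projection onto $L$ is thus a non-trivial unipotent group. The composition factors of its Lie algebra have the form $S_d$ with $|d|=2$, and they come from terms of $\fg$ of degree at least three. So $C^lS_d\subset\ga$ for some $l\geq1$ and $|d|=2$. Taking the bracket of this space with itself if necessary, we may assume $d=2e_i$. By (\ref{rule}) and (\ref{quart}), $\ga$ contains $C^{sl}S_d$ for all $s\geq0$ and all $d$ with positive even entries. So Proposition \ref{dense} applies to the coordinates $(u,w,C)$.

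\medskip\noindent\textit{The invariants.} We repeat the proof of Proposition \ref{point}. The differentials of the extended coordinates $(u,w,C)$ span the annihilator of $\langle X,Y,X_C\rangle$. Quadratic forms in them give the Lie algebra of the stabiliser in $Sp(\xi)$ of the vector $X_C-(\nu C/H)X$, which is the projection of $X_C$ to $\xi$. This stabiliser is connected. Hence $T(y)$ is a combination of permuted products of $X$, $X_C$, $P$ and $P'$. As before, the coefficients $f_a$ are first integrals. The invariants $P\dd f_a$ lie in $\langle X,X_C\rangle$, so $\dd f_a\wedge\dd H\wedge\dd C=0$.\eop

\subsection{Collinear central configurations}

It remains to find a suitable central configuration. By Moulton's theorem \cite{mou}, for all positive masses there is exactly one solution $x_1<\dots<x_N$ of
\[
\mathsf Bx=x\,,\qquad (\mathsf By)_i=\sum_{j\neq i}\frac{M_j\,(y_i-y_j)}{|x_i-x_j|^3}\,.
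\]
The matrix $\mathsf B$ is self-adjoint and non-negative in the mass metric. It has the eigenvectors $(1,\dots,1)$ and $x$, and we denote its remaining eigenvalues by $\mu_3,\dots,\mu_N$. The derivative of $\mathsf Bx-x$ with respect to $x$ is the invertible matrix $-2\mathsf B-I$. So the configuration is analytic in the masses, also near a solution with $M_N=0$.

The Hessian of the potential is $-2\mathsf B$ along the line and $\mathsf B$ across it. Hence the $\eta_i$ are $\mu_j-1$ and $-2\mu_j-1$, and the $\delta_i$ are
\[
\tfrac12\sqrt{9-8\mu_j}\qquad\mbox{and}\qquad\tfrac12\sqrt{9+16\mu_j}\,.
\]
The curvature is $4$ for the two directions with the same $j$, and $1$ for the other pairs.

\begin{prop}\label{indep}
On some open set of masses, $\mu_3,\dots,\mu_N$ are distinct and functionally independent.
\end{prop}
We prove by induction that, at some point with $M_N=0$ and the other masses positive, the $\mu_j$ are distinct and
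\[
\frac{\pd(\mu_3,\dots,\mu_N)}{\pd(M_2,\dots,M_{N-1})}\neq0\,.
\]
By continuity this then holds for small $M_N>0$. For $N=2$ there is nothing to prove.

Starting from such a point, put $M_N=\sigma^3$ and add a body of mass zero at $x_N+\rho$, $\rho>0$. Let
\[
g(y)=y-\sum_{i<N}\frac{M_i}{(y-x_i)^2}\,,\qquad b(y)=\sum_{i<N}\frac{M_i}{(y-x_i)^3}\,,\qquad g'=1+2b\,.
\]
The equations of the last two bodies are $g(x_N)=0$ and $g(x_N+\rho)=\sigma^3/\rho^2$. With $b$ and $b'$ evaluated at $x_N$, they give
\[
\sigma^3/\rho^3=1+2b+b'\rho+O(\rho^2)\,.
\]
So $\rho$ is analytic in $\sigma$ and the other masses, and $\pd\rho/\pd\sigma\neq0$ at $\sigma=0$. The new matrix $\mathsf B$ is block triangular. Its spectrum consists of the old one, which is analytic in $\sigma^3$, and of
\[
\mu_{N+1}=b(x_N+\rho)+\sigma^3/\rho^3=1+3b+2b'\rho+O(\rho^2)\,.
\]
At $\sigma=0$ the Jacobian with respect to $(M_2,\dots,M_{N-1},\sigma)$ is the old one multiplied by $2b'\,\pd\rho/\pd\sigma$. This is non-zero because $b'<0$. It remains non-zero for small $\sigma>0$, and a small change of the masses makes the eigenvalues distinct.\eop

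The functions $1$, $\sqrt{9-8\mu_j}$ and $\sqrt{9+16\mu_j}$ of the independent variables $\mu_j$ are linearly independent. The left-hand side of (\ref{ineq}) is a rational function of the $\mu_j$ with a pole, so it is not identically zero. Therefore (\ref{nr}) and (\ref{ineq}) fail only on a null set of values $\mu_j$.

The map from the masses to the polynomial $\prod(\lambda-\mu_j)$ is analytic on a connected domain. By Proposition \ref{indep} it is a submersion almost everywhere, so the preimage of a null set is null. Together with Proposition \ref{cc}, this proves Theorem \ref{nbody}.\eop

\subsection{Example: three bodies}

For $N=3$ the exceptional set can be made more explicit. At the Lagrange configuration $\varkappa_{12}=4$ and, see \cite{ms},
\[
\eta_{1,2}=-\frac32(1\pm s)\,,\qquad s^2=1-\frac{3(M_1M_2+M_2M_3+M_3M_1)}{(M_1+M_2+M_3)^2}\,,\qquad 0\leq s<1\,.
\]
For $s>0$ the left-hand side of (\ref{ineq}) equals $3(1-s^2)/(4s^2)$, which is never zero. The numbers $\delta_{1,2}=\frac12\sqrt{13\pm12s}$ are bounded, so (\ref{nr}) fails only for finitely many values of $s$. The conclusion of Theorem \ref{nbody} holds for all other masses.

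The value $s=0$ corresponds to equal masses. It is covered by the Euler configuration, where $\mu_3=12/5$. There $\delta_1^2=-51/20$ and $\delta_2^2=237/20$, so (\ref{nr}) holds. The left-hand side of (\ref{ineq}) is $687/1296-26/5\neq0$.

\section{Conclusion}

Under the conditions of Theorem \ref{main}, the invariants found in \cite{ts25,ts26} generate all meromorphic tensor invariants. For $k\geq3$, for $k\leq-4$ and for exponential potentials, it suffices to know the Hessian eigenvalues at one Darboux point. In the planar $N$-body problem with almost all masses, the only further generators come from the rotations.

Several cases are not covered. For $k=-2$ the conclusion of Theorem \ref{main} is false, because of the additional first integral recalled in \cite{ts26}, and we do not know the complete list. We have not treated the degrees $k=0,1$, resonant Darboux points, the exceptional masses, the spatial $N$-body problem, or invariants that are only smooth.

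\end{document}
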